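\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\bRic}{\overline{\mathrm{Ric}}}
\DeclareMathOperator{\dv}{div}

\title{Calabi--Bernstein theorems in spacetimes with a null Killing vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a half-space theorem for complete maximal hypersurfaces in spacetimes with a parallel null vector field, and a growth estimate for spacelike graphs over flat wave fronts. We deduce that a complete maximal hypersurface in a vacuum spacetime of dimension at most five with a null Killing field is totally geodesic, and that the spacetime is flat around it. The same holds in every dimension for vacuum pp-waves and for plane waves satisfying the timelike convergence condition. Nothing is assumed at infinity. Explicit examples show that the vacuum theorem fails from dimension six on, and that the timelike convergence condition alone is insufficient from dimension four on.
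\end{abstract}

\section{Introduction}

Let $(M^{n+1},\la\cdot,\cdot\ra)$, $n\ge2$, be a Lorentzian manifold with connection $\overline\nabla$, curvature $\overline R$ and Ricci tensor $\bRic$. It is \emph{vacuum} if $\bRic=0$, and it satisfies the \emph{timelike convergence condition} (TCC) if $\bRic(T,T)\ge0$ for all timelike $T$. Null vectors are nonzero by convention. We call $M$ a \emph{Brinkmann spacetime} if it carries a parallel null vector field $\xi$. A \emph{wave front} is then a spacelike submanifold of dimension $m=n-1$ orthogonal to $\xi$. The basic examples are the \emph{pp-waves}
\begin{equation}\label{pp}
2\,du\,dv+H(u,x)\,du^2+|dx|^2,\qquad (v,u,x)\in\R\times\R\times\R^m,\quad \xi=\p_v,
\end{equation}
whose wave fronts are flat. The metric \eqref{pp} is vacuum if $H$ is harmonic in $x$, satisfies the TCC if $H$ is superharmonic in $x$, and is a \emph{plane wave} if $H$ is quadratic in $x$. A connected immersed hypersurface $\Sigma$ of $M$ is \emph{maximal} if it is spacelike and has zero mean curvature. Completeness of $\Sigma$ refers to its induced metric.

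In Minkowski space, complete maximal hypersurfaces and entire maximal graphs are hyperplanes. This is due to Calabi \cite{Cal} for $n\le4$ and to Cheng--Yau \cite{CY76} for all $n$. Nishikawa \cite{Nis} extended the theorem to locally symmetric spacetimes with the TCC and nonnegative spacelike sectional curvature. For products and static spacetimes see Albujer--Al\'ias \cite{AA} and Colombo--Pelegr\'in--Rigoli \cite{CPR}.

The Calabi--Bernstein problem in Brinkmann spacetimes was taken up by Pelegr\'in--Romero--Rubio \cite{PRR}. Under the TCC they showed that compact maximal hypersurfaces are totally geodesic, and that so are complete ones when $n=2$. For noncompact hypersurfaces with $n\ge3$, which includes the physical dimension, the results we know of put further hypotheses on $\Sigma$; see Vel\'asquez--de Lima \cite{VL}. The difficulty is that the tidal curvature of the wave enters the Gauss equation with neither a sign nor a bound. Hence the lower Ricci bound used by Cheng and Yau is not available.

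The problem is also related to the rigidity of vacuum spacetimes with symmetry. Anderson \cite{And} proved that a geodesically complete, chronological, stationary vacuum spacetime of dimension four is flat. For null Killing fields in dimension four, Beig--Chru\'sciel \cite{BC} obtained rigidity under asymptotic flatness. Penrose \cite{Pen} showed that nonflat gravitational plane waves have no Cauchy hypersurface. Recently Cairo \cite{Cai} proved that a distinguishing vacuum pp-wave of dimension four is a plane wave, and applied this to the rigidity question studied by Costa e Silva--Flores--Herrera \cite{CFH}.

We determine exactly the dimensions in which the Calabi--Bernstein theorem holds in Brinkmann spacetimes, both in vacuum and under the TCC. Our tools are a half-space theorem (Theorem \ref{half}) and a growth estimate for spacelike graphs (Theorem \ref{growth}). We assume no completeness or causality condition on $M$, and no growth, curvature or slope condition on $\Sigma$.

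\begin{thm}\label{A}
Let $M$ be a vacuum spacetime of dimension $n+1\le5$ with a null Killing vector field. If $\Sigma$ is a complete maximal hypersurface of $M$, then $\Sigma$ is flat and totally geodesic, and $M$ is flat in a neighbourhood of $\Sigma$.
\end{thm}

\begin{rem}
The bound on the dimension is sharp. In each dimension $n+1\ge6$, Example \ref{six} gives a geodesically complete vacuum Brinkmann spacetime containing a complete maximal hypersurface that is not totally geodesic.
\end{rem}

If a Brinkmann spacetime satisfies the TCC and has flat wave fronts, then $\bRic=\rho\,\xi^\flat\otimes\xi^\flat$ for a function $\rho\ge0$, the energy density of the wave (see Section 2). In this class the dimension plays no role.

\begin{thm}\label{B}
Let $M^{n+1}$ be a Brinkmann spacetime with flat wave fronts that satisfies the TCC. Suppose that $\rho$ is subharmonic on each wave front. If $\Sigma$ is a complete maximal hypersurface of $M$, then $\Sigma$ is flat and totally geodesic, and $M$ is flat in a neighbourhood of $\Sigma$.
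\end{thm}

\begin{rem}
Theorem \ref{B} covers all vacuum pp-waves and all plane waves with the TCC. It also covers Einstein--Maxwell pp-waves, for which $\rho$ is a multiple of $|\nabla\varphi|^2$ with $\varphi$ harmonic in $x$. The hypothesis on $\rho$ cannot be dropped for any $n\ge3$, by Example \ref{four}. Thus, under the TCC alone, the case $n=2$ treated in \cite{PRR} is the only one in which the Calabi--Bernstein theorem is true.
\end{rem}

Section 2 collects formulas and quoted results. The half-space theorem and the growth estimate are proved in Section 3, and Theorems \ref{A} and \ref{B} in Section 4. Section 5 treats entire graphs and compact wave fronts, and ends with the two examples.

\section{Preliminaries}

Let $M$ be a Brinkmann spacetime. Then $\overline R(\cdot,\cdot)\xi=0$, so $\bRic(\xi,\cdot)=0$. Any vector not orthogonal to $\xi$ becomes timelike after adding a multiple of $\xi$. Hence the TCC says that $\bRic$ is positive semidefinite.

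The second fundamental form of a wave front $S$ takes values in $\R\xi$. By the Gauss equation, the curvature and Ricci tensors of $S$ are therefore the restrictions of $\overline R$ and $\bRic$. If the wave fronts are flat, then $\bRic$ vanishes on $\xi^\perp$, and the TCC gives $\bRic=\rho\,\xi^\flat\otimes\xi^\flat$ with $\rho\ge0$. The symbols $\nabla$, $\Delta$, $\dv$ without an index always refer to wave fronts.

Let $(\Sigma,g)$ be a spacelike hypersurface. The form $\xi^\flat$ restricts to a closed form on $\Sigma$ without zeros. After passing to a covering we write it as $du$. The \emph{wave fronts of $\Sigma$} are the components of the level sets of $u$. They are complete if $\Sigma$ is.

Write $\xi=\nabla^\Sigma u+\eta N$, where $N$ is a unit normal and $\eta>0$, and let $A=-\overline\nabla N$. Since $\xi$ is null and parallel,
\begin{equation}\label{basic}
|\nabla^\Sigma u|=\eta,\qquad \mathrm{Hess}_\Sigma u=\eta A,\qquad \nabla^\Sigma\eta=A\nabla^\Sigma u .
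\end{equation}
So $\Sigma$ is maximal if and only if $u$ is harmonic, and $\eta$ is constant if $\Sigma$ is totally geodesic. Put
\[
V=\eta^{-1},\qquad D=V^2\nabla^\Sigma u,
\]
so that $du(D)=1$ and $|D|=V$. Let $\theta$ be the trace of $\nabla^\Sigma D$ over the wave fronts. From \eqref{basic} we obtain
\begin{equation}\label{theta}
\theta=V^2\Delta_\Sigma u+D\log V .
\end{equation}

The \emph{Killing development} of $\Sigma$ (cf.\ \cite{BC}) is
\[
\widehat M=\R\times\Sigma,\qquad \hat g=2\,du\,dv+g .
\]
The flow of $\xi$ defines a local isometry from a neighbourhood of $\{0\}\times\Sigma$ to $M$ that takes $\p_v$ to $\xi$. As $\hat g$ is independent of $v$, it inherits all our curvature hypotheses on $M$.

Next let $h$ be a fixed Riemannian metric. Let $H$ be a function and $Y$ a vector field on the same manifold, both depending on a parameter $u$. Identify $Y$ with its dual $1$-form, and set $F_{ij}=\nabla_iY_j-\nabla_jY_i$ and $|F|^2=F_{ij}F^{ij}$. The metric
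\begin{equation}\label{form}
2\,du\,dv+H\,du^2+2Y_i\,dx^i\,du+h
\end{equation}
has $\Gamma^u_{ab}=0$, $\Gamma^i_{uu}=\p_uY^i-\frac12\nabla^iH$ and $\Gamma^i_{uj}=\frac12F_j{}^i$. This gives the well-known formulas (cf.\ \cite{GP})
\begin{equation}\label{ricci}
\bRic_{ij}=\Ric^h_{ij},\qquad \bRic_{ui}=\tfrac12\nabla^jF_{ij},\qquad
\bRic_{uu}=-\tfrac12\Delta H+\p_u\dv Y+\tfrac14|F|^2 .
\end{equation}
If $H=V^2+|Y|^2$ with $V>0$, the slice $\{v=0\}$ is spacelike, with
\[
g=V^2du^2+|dx+Ydu|_h^2,\qquad D=\p_u-Y,\qquad \theta=-\dv Y.
\]
By \eqref{theta}, it is maximal if and only if
\begin{equation}\label{max}
D\log\eta=\dv Y,\qquad\text{that is,}\qquad \p_u\eta=\dv(\eta Y).
\end{equation}

We use three classical results.

\begin{lem}[{\cite[Chapter 10, Proposition 43 and Theorem 51]{ON}}]\label{focal}
Let $P^m$ be a spacelike submanifold of codimension two in a Lorentzian manifold whose Ricci curvature is nonnegative on null vectors. Suppose that a causal curve runs from a point $q$ to $P$, and that no timelike curve does. Then the curve is, up to parametrization, a null geodesic normal to $P$ with no focal point of $P$ strictly between its ends. Consequently, if it is affinely parametrized on $[0,\tau]$, the expansion of $P$ along its final velocity is at most $m/\tau$.
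\end{lem}

\begin{lem}[\cite{CY75}; see also \cite{Nis}]\label{KO}
On a complete Riemannian manifold with Ricci curvature bounded below, a smooth function $\psi\ge0$ with $\Delta\psi\ge c\psi^2$ for some $c>0$ vanishes identically.
\end{lem}

\begin{lem}[\cite{CY76}]\label{CY}
A maximal hypersurface of Minkowski space that is complete, or is embedded as a closed subset, is a hyperplane.
\end{lem}

\section{Half-space theorem and growth estimate}

The first result needs no assumption on the wave fronts. Its proof uses the correspondence between null geodesics of $\widehat M$ and extremals of an action, for which see Minguzzi \cite{Min}.

\begin{thm}\label{half}
Let $M$ be a Brinkmann spacetime satisfying the TCC. Let $\Sigma$ be a complete spacelike hypersurface on which $\xi^\flat=du$ and $\Delta_\Sigma u\ge0$. For every $q\in\Sigma$ and $T>0$ there is a smooth curve $c:[0,T]\to\Sigma$ with $c(0)=q$ and $u(c(t))=u(q)+t$.

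If $\Sigma$ is maximal, then every wave front of $\Sigma$ is met by a smooth curve $\gamma:\R\to\Sigma$ with $u(\gamma(t))=t$. In particular, $u$ is unbounded above and below.
\end{thm}

\begin{proof}
Assume $u(q)=0$. Call an $H^1$ curve $c:[0,\tau]\to\Sigma$ admissible if $0\le\tau\le T$, $c(0)=q$ and $u(c(t))=t$. Put
\[
\mathcal A(c)=\frac12\int_0^\tau|\dot c|^2dt-b(\tau),\qquad b(\tau)=\Lambda\tau^{2m+2}.
\]
A short integral curve of $D$ is admissible, so we can fix $\Lambda>0$ with $\inf\mathcal A<0$.

A minimizing sequence has bounded energy. It is therefore equicontinuous and, by completeness, stays in a compact set. By lower semicontinuity there is a minimizer $c$, and its parameter $\tau$ is positive. In coordinates $(u,y)$ the curve has the form $(t,y(t))$, and the integrand is smooth, quadratic and strictly convex in $\dot y$. Hence $c$ is smooth on $[0,\tau]$. It remains to show that $\tau=T$. Suppose that $\tau<T$, and let $p=c(\tau)$.

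First we vary $\tau$. Shortening $c$ gives $\frac12|\dot c(\tau)|^2\le b'(\tau)$. Prolonging it along the integral curve of $D$ gives $\frac12V(p)^2\ge b'(\tau)$. But $du(\dot c)=1$ implies $|\dot c|\ge V$, with equality only if $\dot c=D$. Thus
\[
\dot c(\tau)=D,\qquad V(p)^2=2b'(\tau).
\]
The first derivative of $\mathcal A$ along the prolongation therefore vanishes, and its second derivative is nonnegative. This says $D(V^2/2)\ge b''(\tau)$ at $p$. By \eqref{theta},
\begin{equation}\label{lower}
\theta(p)\ge D\log V(p)\ge\frac{b''(\tau)}{2b'(\tau)}=\frac{2m+1}{2\tau}.
\end{equation}

Next we keep $\tau$ fixed and lift $c$ to $\widehat M$ by
\[
\hat c(t)=(v(t),c(t)),\qquad v(t)=\frac12\int_t^\tau|\dot c|^2 .
\]
This is a null curve from $\hat q=(v(0),q)$ to $P=\{0\}\times\{u=\tau\}$.

No timelike curve runs from $\hat q$ to $P$. Indeed, $du=\hat g(\p_v,\cdot)$ has a fixed sign along such a curve, so it could be parametrized by $u\in[0,\tau]$. Its projection $c_1$ to $\Sigma$ would be admissible and satisfy $2\dot v+|\dot c_1|^2<0$. Integration would give $\mathcal A(c_1)<\mathcal A(c)$.

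Lemma \ref{focal} now applies to $\hat c$. The parameter $u$ is affine because $\p_v$ is parallel. The final velocity is $D-\frac12V^2\p_v$, and the expansion of $P$ along it is $\theta(p)$. Hence $\theta(p)\le m/\tau$, which contradicts \eqref{lower}.

If $\Sigma$ is maximal, the first assertion also applies with $-\xi$ and $-u$ in place of $\xi$ and $u$. Starting from any point, concatenate such curves with $T=1$ in both directions. Rounding the corners in foliated charts gives $\gamma$.
\end{proof}

We turn to flat wave fronts. Consider on $\R\times\R\times\R^m$ the metric
\begin{equation}\label{ghat}
\hat g=2\,du\,dv+V^2du^2+|dx+Ydu|^2,
\end{equation}
where $V(u,x)>0$ and $Y(u,x)$ are smooth. It has the form \eqref{form} with $H=V^2+|Y|^2$. Define
\begin{equation}\label{gauge}
f(u,x)=\int_0^1x\cdot Y(u,tx)\,dt,\qquad Z=Y-\nabla f,\qquad
\sigma_{ij}=\tfrac12(\p_iZ_j+\p_jZ_i).
\end{equation}
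For a function $w(u,x)$, let $w^\circ(u,r)$ be its mean over the sphere $|x|=r$, and $[w]_R(u)$ its mean over the ball $|x|\le R$.

The volume element of the slice $\{v=0\}$ is $V\,du\,dx$. So \eqref{g1} below bounds, in particular, the growth of its volume weighted by $V$.

\begin{thm}\label{growth}
Suppose that \eqref{ghat} satisfies the TCC. Then $\sigma\equiv0$, and for all $a<b$,
\begin{align}
\lim_{R\to\infty}R^{-2}\int_a^b\big[V^2+|\nabla f|^2\big]_R\,du&=0,\label{g1}\\
\lim_{R\to\infty}\int_a^b[\rho]_R\,du&=0.\label{g2}
\end{align}
\end{thm}

\begin{proof}
The wave fronts are flat, so the TCC and \eqref{ricci} give $\p_jF_{ij}=0$ and $\rho=\bRic_{uu}\ge0$. Differentiating the formula for $f$, we find
\[
Z_j=\int_0^1t\,x_iF_{ij}(u,tx)\,dt .
\]
It follows that
\begin{equation}\label{Z}
x\cdot Z=0,\qquad \dv Z=0,\qquad \Delta Z_j=\p_iF_{ij}+\p_j\dv Z=0 .
\end{equation}
Set
\begin{equation}\label{G}
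G=2f_u-H+|Z|^2=2f_u-V^2-|\nabla f|^2-2Z\cdot\nabla f .
\end{equation}
We have $\Delta f=\dv Y$ and $|\nabla Z|^2=|\sigma|^2+\frac14|F|^2$. Hence \eqref{ricci} and \eqref{Z} yield
\begin{equation}\label{DG}
\Delta G=2\rho-\tfrac12|F|^2+2|\nabla Z|^2=2\rho+2|\sigma|^2\ge0 .
\end{equation}

By \eqref{Z} and the divergence theorem, $Z\cdot\nabla f$ has zero integral over every ball centred at the origin. By the co-area formula, $(Z\cdot\nabla f)^\circ=0$. Put
\[
\phi(u,r)=f^\circ(u,r)-\frac12\int_0^uG(s,0)\,ds .
\]
Taking spherical means in \eqref{G}, we get
\begin{equation}\label{E}
2\phi_u=E:=\big(V^2+|\nabla f|^2\big)^\circ+\big(G^\circ-G(u,0)\big).
\end{equation}
The last bracket is nonnegative by \eqref{DG}. Also $(|\nabla f|^2)^\circ\ge\phi_r^2$ by the Cauchy--Schwarz inequality. Thus $2\phi_u\ge\phi_r^2$, and so $\phi_u+k\phi_r\ge-k^2/2$ for every real $k$.

Fix $T>0$. Integrate this inequality along the segment from $(a-T,0)$ to $(a,r)$, and along the segment from $(b,r)$ to $(b+T,0)$. This gives
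\[
\phi(a,r)\ge\phi(a-T,0)-\frac{r^2}{2T},\qquad
\phi(b,r)\le\phi(b+T,0)+\frac{r^2}{2T}.
\]
Hence $\int_a^bE\,du\le C_T+2r^2/T$, with $C_T$ independent of $r$. As $T$ is arbitrary,
\begin{equation}\label{small}
\int_a^bE(u,r)\,du=o(r^2)\qquad(r\to\infty).
\end{equation}
Averaging over $r\le R$ with the weight $r^{m-1}$ proves \eqref{g1}.

Next, $\p_rG^\circ=\frac rm[\Delta G]_r$, and $[\Delta G]_r\ge2^{-m}[\Delta G]_R$ for $R\le r\le2R$. Therefore
\[
E(u,2R)\ge G^\circ(u,2R)-G(u,0)\ge c_mR^2\big[\rho+|\sigma|^2\big]_R
\]
with $c_m>0$. By \eqref{small}, $\int_a^b[\rho+|\sigma|^2]_R\,du\to0$, which proves \eqref{g2}.

Finally, $\sigma$ is harmonic in $x$, so $[|\sigma|^2]_R$ is nondecreasing in $R$. Its integral over $[a,b]$ tends to zero, and hence $\sigma\equiv0$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

We first draw the following conclusion from the growth estimate.

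\begin{prop}\label{flat}
If \eqref{ghat} satisfies the TCC and $\rho$ is subharmonic in $x$, then \eqref{ghat} is flat.
\end{prop}

\begin{proof}
A substitution $x=Q(u)x'$ with $Q(u)\in SO(m)$ preserves the form \eqref{ghat} and the hypotheses. It replaces $Y$ by $Q^{-1}\dot Qx'+Q^{-1}Y(u,Qx')$. Let $W(u)$ be the skew part of the Jacobian matrix of $Y(u,\cdot)$ at the origin, and choose $Q$ with $\dot Q=-WQ$. In this way we may assume that $F(u,0)=0$.

By Theorem \ref{growth}, $Z(u,\cdot)$ is a Killing field of $\R^m$. It vanishes at the origin together with its differential, so $Z\equiv0$. The means $[\rho]_R$ are nonnegative and nondecreasing in $R$, so \eqref{g2} gives $\rho\equiv0$. By \eqref{G} and \eqref{DG}, the function
\[
G=2f_u-V^2-|\nabla f|^2
\]
is harmonic in $x$. With $v'=v+f$, the metric becomes the pp-wave
\[
\hat g=2\,du\,dv'-G\,du^2+|dx|^2 ,
\]
which is flat if $\p_i\p_jG=0$ for all $i,j$.

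Take $\chi\in C_c^\infty((a,b))$ and $x_0\in\R^m$. Let $\zeta\in C_c^\infty(\R^m)$ be radial, supported in the unit ball and of integral one. Put $\zeta_R(x)=R^{-m}\zeta((x-x_0)/R)$. The mean value property and integration by parts give
\[
\int\chi(u)\,\p_i\p_jG(u,x_0)\,du
=\iint\Big(2\chi'\,\p_if\,\p_j\zeta_R-\chi\,\big(V^2+|\nabla f|^2\big)\,\p_i\p_j\zeta_R\Big)\,dx\,du .
\]
For $R\ge|x_0|$, the right side is at most $C(\delta_R^{1/2}+\delta_R)$ in absolute value, where
\[
\delta_R=R^{-2}\int_a^b\big[V^2+|\nabla f|^2\big]_{2R}\,du .
\]
By \eqref{g1}, $\delta_R\to0$. Since $\chi$ and $x_0$ are arbitrary, $\p_i\p_jG\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may assume that $\Sigma$ is simply connected. Fix $q\in\Sigma$. By Theorem \ref{half}, there is a smooth curve $\gamma:\R\to\Sigma$ with $u(\gamma(t))=t$ that meets the wave front of $q$. Let $S_t$ be the wave front through $\gamma(t)$. Choose orthonormal bases $e_1(t),\dots,e_m(t)$ of $T_{\gamma(t)}S_t$ depending smoothly on $t$.

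Each $S_t$ is complete and flat. Hence
\begin{equation}\label{Psi}
\Psi:\R\times\R^m\to\Sigma,\qquad \Psi(t,x)=\exp^{S_t}_{\gamma(t)}\Big(\sum_ix_ie_i(t)\Big),
\end{equation}
is a smooth map with $u\circ\Psi=t$, and $\Psi(t,\cdot)$ is a local isometry onto $S_t$. In particular, $\Psi$ is a local diffeomorphism whose image contains $q$.

Completing the square, we have $\Psi^*g=V^2du^2+|dx+Ydu|^2$ for some $Y$. So the Killing development pulls back to a metric \eqref{ghat} satisfying the hypotheses of Proposition \ref{flat}. We conclude that $\overline R=0$ at $q$, and thus along all of $\Sigma$. The flow of $\xi$ is isometric and transverse to $\Sigma$, so $\overline R=0$ near $\Sigma$.

Now $g$ and $A$ satisfy the Gauss and Codazzi equations of Minkowski space. They are therefore induced by a complete maximal immersion of $\Sigma$ into Minkowski space. By Lemma \ref{CY}, $A=0$ and $g$ is flat.
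\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\xi$ be the null Killing field. We show that it is parallel near $\Sigma$. The equations \eqref{QE} below are part of the null reduction of Julia--Nicolai \cite{JN}, and their Liouville property is a special case of a theorem of Case \cite{Case}. We include both arguments.

The tensor $K(X,X')=\la\overline\nabla_X\xi,X'\ra$ is skew, and $K(\cdot,\xi)=0$. Choose a local frame $\xi,\ell,e_1,\dots,e_m$ in which $\ell$ is null, $\la\ell,\xi\ra=1$, and the $e_i$ are orthonormal and orthogonal to $\xi$ and $\ell$. Bochner's formula for Killing fields gives
\[
0=\tfrac12\Box\la\xi,\xi\ra=\sum_{i,j}K(e_i,e_j)^2-\bRic(\xi,\xi).
\]
Thus $K$ vanishes on $\xi^\perp\times\xi^\perp$, and
\[
K=\beta\otimes\xi^\flat-\xi^\flat\otimes\beta,\qquad \beta=K(\cdot,\ell),\qquad\beta(\xi)=0 .
\]
In particular, $\overline\nabla_X\xi=\beta(X)\xi$ for $X\in\xi^\perp$, so the restriction of $\beta$ to $\xi^\perp$ does not depend on the frame. From $d\xi^\flat=2\beta\wedge\xi^\flat$ we see that $\xi^\perp$ is integrable and that $d\beta$ vanishes on it.

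Let $S$ be the universal cover of a leaf of the induced foliation of $\Sigma$. It is complete, and $\beta|_S=dw$ for some function $w$. Take the $e_i$ tangent to $S$. For $X,X'$ tangent to $S$ we have $\la\overline\nabla_XX',\xi\ra=0$. So the second fundamental form of $S$ takes values in $\R\xi$, and the curvature of $S$ is the restriction of $\overline R$.

The identity $\overline R(X,\xi)X'=\overline\nabla^2_{X,X'}\xi$ for Killing fields now gives
\[
\overline R(X,\xi)X'=(\nabla^2w+dw\otimes dw)(X,X')\,\xi,\qquad
\la\overline R(\ell,\xi)\ell,\xi\ra=-\la\overline\nabla_\ell\xi,\overline\nabla_\ell\xi\ra=-|\nabla w|^2 .
\]
Taking traces,
\begin{equation}\label{QE}
0=\bRic|_{TS}=\Ric^S-2\nabla^2w-2\,dw\otimes dw,\qquad
0=-\bRic(\xi,\ell)=\Delta w+2|\nabla w|^2 .
\end{equation}

These equations say that the complete Riemannian warped product $B=S\times_{e^w}\R^2$ is Ricci-flat and that $w$ is harmonic on $B$. The Hessian of $w$ has the eigenvalue $|\nabla w|^2$ in both fibre directions. Bochner's formula yields $\Delta_B|\nabla w|^2\ge4|\nabla w|^4$, and Lemma \ref{KO} gives $dw=0$.

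Hence $K=0$ along $\Sigma$. As $K$ is invariant under the flow of $\xi$, the field $\xi$ is parallel on the open set swept out by its orbits through $\Sigma$. This set is a vacuum Brinkmann spacetime. Its wave fronts are Ricci-flat of dimension $m\le3$, hence flat. Theorem \ref{B} applies with $\rho=0$.
\end{proof}

\section{Further rigidity results and examples}

We begin with the non-parametric problem. An \emph{entire graph} in \eqref{pp} is a hypersurface $v=f(u,x)$ with $f$ smooth on all of $\R\times\R^m$.

\begin{cor}\label{graph}
Let $M$ be a pp-wave \eqref{pp} with $\Delta H\le0$.
\begin{enumerate}
\item[(i)] Every complete maximal hypersurface of $M$ is an entire graph.
\item[(ii)] If $M$ contains an entire spacelike graph, then $\int_a^b[\Delta H]_R\,du\to0$ as $R\to\infty$, for all $a<b$.
\item[(iii)] If $M$ contains an entire spacelike graph and $\Delta^2H\le0$, then $M$ is Minkowski space, and every entire maximal graph in $M$ is a hyperplane.
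\end{enumerate}
\end{cor}

\begin{proof}
(i) The projection $\pi=(u,x):\Sigma\to\R^n$ is a local diffeomorphism. On each wave front of $\Sigma$ it is a local isometry to $\R^m$, hence an isometry by completeness. With $\Psi$ as in \eqref{Psi}, the map $\pi\circ\Psi$ is therefore a diffeomorphism. So $\pi$ has a global section. Its image is open and closed, and thus is all of $\Sigma$.

(ii), (iii) If the graph $v=f$ is spacelike, replacing $v$ by $v-f$ puts \eqref{pp} in the form \eqref{ghat}, with
\[
Y=\nabla f,\qquad V^2=2f_u+H-|\nabla f|^2>0,\qquad \rho=-\tfrac12\Delta H .
\]
So (ii) is \eqref{g2}. In case (iii), Proposition \ref{flat} shows that $H$ is affine in $x$. Then $M$ is flat, simply connected and geodesically complete, so it is Minkowski space. An entire graph is a closed subset, and Lemma \ref{CY} applies.
\end{proof}

The half-space theorem also extends the theorem of \cite{PRR} on compact hypersurfaces: only the wave fronts need to be compact.

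\begin{cor}
Let $\Sigma$ be a complete maximal hypersurface in a Brinkmann spacetime satisfying the TCC. If the leaves of $\ker\xi^\flat$ on $\Sigma$ are compact, then $\Sigma$ is totally geodesic.
\end{cor}

\begin{proof}
Pass to the covering defined by the kernel of the period homomorphism of $\xi^\flat$. There $\xi^\flat=du$, and the wave fronts are still compact.

As $\xi$ is a Killing field, $\Delta_\Sigma\eta=(|A|^2+\bRic(N,N))\eta$. Since $A$ is trace-free, \eqref{basic} gives $|\nabla^\Sigma\eta|^2\le\frac{n-1}{n}|A|^2\eta^2$. Hence
\begin{equation}\label{super}
\Delta_\Sigma V^{1/n}\le-n^{-3}|A|^2V^{1/n}.
\end{equation}

Take $\gamma$ from Theorem \ref{half}, and let $S_t$ be the wave front through $\gamma(t)$. By compactness, the flow of $D$ carries $S_t$ onto $S_{t+s}$ for small $s$. Thus $U=\bigcup_tS_t$ is open and connected, and $\bigcup_{a\le t\le b}S_t$ is a compact domain with boundary $S_a\cup S_b$.

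Affine functions of $u$ are harmonic. By \eqref{super} and the maximum principle on these domains, $t\mapsto\min_{S_t}V^{1/n}$ is concave. It is positive on $\R$, hence constant. So $V^{1/n}$ attains its minimum on $U$ and is constant there. By \eqref{super}, $A=0$ on $U$. Every wave front lies in such a set $U$.
\end{proof}

We finish with the examples announced in the introduction. Taking products with Euclidean spaces extends each of them to all higher dimensions.

\begin{eg}[A vacuum spacetime of dimension six]\label{six}
On $T^*S^2$, let $\lambda$ be the fibre norm and let $s=\sqrt{1+\lambda^2}$. Let $\omega_1,\omega_2,\omega_3$ be the invariant coframe of the unit cotangent bundle $SO(3)$, where $\omega_1$ is the tautological form and $\omega_3$ is the connection form. Choose the signs so that $d\omega_1=\omega_2\wedge\omega_3$ and cyclically. The Eguchi--Hanson metric \cite{EH}
\[
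h=\frac{d\lambda^2+\lambda^2\omega_3^2}{4s}+\frac s4\,(\omega_1^2+\omega_2^2)
\]
is smooth, complete and Ricci-flat. Away from the zero section it has the orthonormal coframe
\[
e^0=\frac{d\lambda}{2\sqrt s},\qquad e^1=\frac{\sqrt s}{2}\,\omega_1,\qquad
e^2=\frac{\sqrt s}{2}\,\omega_2,\qquad e^3=\frac{\lambda}{2\sqrt s}\,\omega_3 .
\]

Consider the metric \eqref{form} with $H=s$ and $Y=\frac12\lambda\,\omega_1$. The form $Y$ is half the Liouville form of $T^*S^2$, so it is smooth. We compute
\[
F=dY=2(e^0\wedge e^1+e^2\wedge e^3),\qquad |F|^2=16,\qquad
\Delta s=\frac1\lambda\p_\lambda(4\lambda s\,\p_\lambda s)=8 .
\]
The form $F$ is closed and self-dual, hence coclosed. By \eqref{ricci}, the spacetime is vacuum.

Since $|Y|^2=s-1/s$, the slice $\Sigma=\{v=0\}$ is spacelike with $V^2=1/s$, that is, $\eta=\sqrt s$. The vector field $Y$ is a function of $\lambda$ times an invariant vector field of $SO(3)$. Hence $\dv Y=0$ and $Y\eta=0$, and $\Sigma$ is maximal by \eqref{max}. It is not totally geodesic, because $\eta$ is not constant.

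On $\Sigma$ we have $|\nabla^\Sigma\sqrt s|\le1$ and $|\nabla^\Sigma u|=\sqrt s$. So $s$ and $u$ stay bounded along any curve of finite length, and $\Sigma$ is complete.

The spacetime is also geodesically complete. The projection $y(t)$ of a geodesic to $T^*S^2$ keeps $|\dot y|^2-\dot u^2s$ constant, and $\dot u$ is constant. Thus $\sqrt s$ grows at most exponentially along $y$, and $v$ is found by integration.
\end{eg}

\begin{eg}[A pp-wave of dimension four]\label{four}
Let $m=2$, $\varrho=(1+u^2+|x|^2)^{1/2}$ and $\psi=\varrho^{-1/2}$. For $0<\e\le\frac12$ put
\[
\eta=1-\e\psi,\qquad V=\eta^{-1},\qquad
Y=\frac{x}{\eta}\int_0^1t\,\eta_u(u,tx)\,dt ,
\]
and consider the metric \eqref{ghat}. Then $\dv(\eta Y)=\eta_u$, so $\Sigma=\{v=0\}$ is maximal by \eqref{max}. It is not totally geodesic, because $\eta$ is not constant.

The field $Y$ is radial and rotationally symmetric, so $Y=\nabla f$ and $F=0$. By \eqref{ricci} and \eqref{max}, the Ricci tensor is $\rho\,du^2$, where
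\begin{equation}\label{rho}
\rho=-\tfrac12\Delta V^2+D\dv Y-|\nabla Y|^2=-\tfrac12\Delta V^2+D^2\log\eta-|\nabla Y|^2 .
\end{equation}

We show that $\rho>0$ for small $\e$. All constants below are independent of $\e$. Derivatives of $\psi$ of order $k$ are $O(\varrho^{-1/2-k})$, and for $0\le t\le1$,
\[
\varrho(u,tx)\ge\max\{1,\ t\varrho(u,x)\},\qquad \varrho(u,tx)\ge t|x| .
\]
Using $\int_0^1t^{-1/2}dt=2$ and $\int_0^1\max\{1,t\varrho\}^{-3/2}dt\le3/\varrho$, we obtain
\[
|Y|\le C\e\varrho^{-1/2},\qquad |\nabla Y|\le C\e\varrho^{-3/2},\qquad |\p_uY|\le C\e\varrho^{-1}.
\]
Insert these bounds in \eqref{rho} and in the identity
\[
D^2\log\eta=\p_u^2\log\eta-2Y\cdot\nabla\p_u\log\eta+\nabla^2\log\eta\,(Y,Y)-(\p_uY-\nabla_YY)\cdot\nabla\log\eta .
\]
The result is
\[
\rho=-\e(\p_u^2+\Delta)\psi+O(\e^2\varrho^{-5/2})
=\frac\e4\big(\varrho^{-5/2}+5\varrho^{-9/2}\big)+O(\e^2\varrho^{-5/2}).
\]
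So the TCC holds when $\e$ is small.

Since $1\le V\le2$ and $Y$ is bounded, the metric of $\Sigma$ is uniformly equivalent to the Euclidean one. Hence $\Sigma$ is complete.

In the coordinate $v'=v+f$, the spacetime is the pp-wave \eqref{pp} with profile $V^2+|Y|^2-2f_u$, and $\Sigma$ is the entire graph $v'=f$. The $x$-gradient of this profile is bounded, so the spacetime is geodesically complete.
\end{eg}

\end{document}
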